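\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exponentially Secure Hiding of cbits in Activable Bound Entangled
States and the Limits of Single-Qubit Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct four orthogonal activable bound entangled states of $n$
qubits, for every even $n\ge6$, that hide two cbits among $n$ parties.
Every set of $n-1$ parties holds a maximally mixed state. The bias of any
LOCC attack is at most $20\cdot2^{-n/3}$, even after postselection. We then
study the least postselected bias of $K$ arbitrary orthogonal $n$-qubit
states. It is $3^{-n/2+o(n)}$ for $K=2$. It is $3^{-3n/8+o(n)}$ when $K$
grows subexponentially, which is exponentially below the value for random
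subspaces. For $K\ge2^{0.461n}$ it is $\sqrt{K/2^n}$ up to polynomial
factors.

PACS number(s): 03.67.Hk, 03.67.Dd, 03.67.Mn.

Keywords: Data hiding, Bound entanglement, LOCC, Linear programming bound.
\end{abstract}

A classical secret sharing scheme protects a message only while some of the
shareholders refuse to talk \cite{shamir}. Quantum shares can do more. In
quantum data hiding \cite{dlt} a joint measurement reads the message, but
local operations and classical communication (LOCC) reveal almost nothing,
even when every party takes part. This letter concerns the smallest possible
shares, one qubit for each of $n$ parties.

Chattopadhyay and Sarkar \cite{cs} proposed to hide two cbits in the four
generalized Smolin states \cite{smolin,gen},
\begin{equation}
2^{-n}(I\pm\sigma_z^{\otimes n})(I\pm\sigma_x^{\otimes n}),
\qquad n\ge4 \text{ even}. \label{smolin}
\end{equation}
These states are orthogonal, connected by local Pauli operators, and
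activable bound entangled. Any $n-1$ parties see a maximally mixed state,
and LOCC cannot identify one of the four with certainty. However, as those
authors point out, measuring $\sigma_z$ on every qubit discloses one of the
two cbits, whatever the value of $n$.

Other multiparty schemes make the leakage small by enlarging the shares.
This is so for the scheme of Eggeling and Werner \cite{ew}, recently
analysed sharply in \cite{abl}, and for those of Hayden \emph{et al.}
\cite{hls} and of Ha and Kim \cite{hk}. For qubit shares, Lancien and Winter
\cite{lw} hide one cbit with bias $O(2^{-n/2})$. Random subspaces, treated by
the method of Hayden \emph{et al.} \cite{hlsw}, hide $K$ messages with bias
about $\sqrt{K/2^n}$. Neither construction is designed to have the
entanglement properties of (\ref{smolin}). To our knowledge, it was also not
known whether $\sqrt{K/2^n}$ can be improved when $K$ is large.

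Since \cite{cs} admits probabilistic attacks, we measure security in a way
that covers them. Put $D=2^n$. For $n$-qubit states $\rho_1,\dots,\rho_K$
and a unit product vector $\phi$, write $f_a(\phi)=D\bra\phi\rho_a\ket\phi$.
The \emph{leakage} of the states is the least $\eps$ such that
\begin{equation}
|f_a(\phi)-f_b(\phi)|\le\eps\,\bigl(f_a(\phi)+f_b(\phi)\bigr)
\quad\text{for all }a,b,\phi. \label{leak}
\end{equation}
Every outcome of an LOCC protocol, or of any fully separable measurement,
corresponds to a positive combination of product projectors. Hence two
equiprobable messages are told apart with probability at most $(1+\eps)/2$,
on average and also conditionally on any outcome. This is the local form of
maximum confidence discrimination \cite{croke}; hiding with Bayesian
guarantees was studied in \cite{adamczak}. The states (\ref{smolin}) have
leakage $1$.

We obtain two results. The first removes the defect of (\ref{smolin}).
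\emph{For every even $n\ge6$ there are four explicit $n$-qubit states that
are orthogonal, locally Pauli connected and activable bound entangled, whose
$(n-1)$-party marginals are maximally mixed, and whose leakage satisfies}
\begin{equation}
\eps\le20\cdot2^{-n/3}. \label{main}
\end{equation}

The second concerns all schemes with qubit shares. Let $\eps(n,K)$ be the
infimum of the leakage over $K$ mutually orthogonal $n$-qubit states. Let $h$
be the binary entropy, and put $\gamma=(2-\sqrt3)/4$ and
$R_0=h(\gamma)+\gamma\log3=0.4607\ldots$. Throughout, $\log$ is to base two,
and $c,C$ are positive absolute constants that may change from line to line.
\emph{As $n\to\infty$,}
\begin{align}
\eps(n,2)&=3^{-n/2+o(n)}, \label{one}\\
\eps(n,K)&=3^{-3n/8+o(n)}\qquad
\text{if }K\to\infty\text{ and }\log K=o(n). \label{low}
\end{align}
\emph{For fixed $R>R_0$, large $n$ and $2^{Rn}\le K\le2^n$,}
\begin{equation}
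\frac cn\sqrt{\frac K{2^n}}\ \le\ \eps(n,K)\ \le\
C\sqrt{n\log n}\,\sqrt{\frac K{2^n}}. \label{high}
\end{equation}
Since $3^{-3/8}\approx0.662$ and $2^{-1/2}\approx0.707$, random subspaces
can be beaten by an exponential factor at low rate, but not at high rate.
The upper bound in (\ref{high}) is the standard random subspace estimate.
The exponent in (\ref{one}) is close to known results on the separable ball
\cite{as,ball}, and we include it for comparison. The main new statements
are (\ref{main}), both halves of (\ref{low}), and the lower bound in
(\ref{high}).

We start with the four states. Take a block of $m$ qubits with $m$ even. For
$x\in\{0,1\}^m$ let $\bar x$ be the complementary string, $|x|$ the number of
ones, and
$$q(x)=x_1x_2+x_2x_3+\dots+x_mx_1 .$$
Then $q(\bar x)=m-2|x|+q(x)$ has the parity of $q(x)$, and $|\bar x|$ has
the parity of $|x|$. Therefore
\begin{equation}
\mathsf X\ket x=(-1)^{q(x)}\ket{\bar x},\qquad
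\mathsf Z\ket x=(-1)^{|x|}\ket x,\qquad \mathsf Y=\mathsf X\mathsf Z
\end{equation}
define three commuting Hermitian operators with square $I$. Split the $n$
parties into three blocks of even sizes $m_1,m_2,m_3$ that differ by at most
two. With one tensor factor for each block, set
$$S_1=\mathsf Z\otimes\mathsf X\otimes\mathsf Y,\qquad
S_2=\mathsf Y\otimes\mathsf Z\otimes\mathsf X,\qquad
S_3=\mathsf X\otimes\mathsf Y\otimes\mathsf Z=S_1S_2 .$$
The hiding states are
\begin{equation}
\tau_{\alpha\beta}=2^{-n}(I+\alpha S_1+\beta S_2+\alpha\beta S_3),
\qquad\alpha,\beta=\pm1. \label{tau}
\end{equation}
In each block $\mathsf Z$ can still be measured locally, but the sign
$(-1)^{q(x)}$ will conceal $\mathsf X$ and $\mathsf Y$. The cyclic
arrangement gives every $S_j$ two concealed factors. A quadratic function of
Bell labels plays a similar concealing role in \cite{dlt}.

\textbf{Orthogonality and Pauli Connection:} The $S_j$ are commuting
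traceless involutions. Thus the states (\ref{tau}) are the normalized
projectors onto the four joint eigenspaces of $S_1$ and $S_2$, and are
orthogonal. A $\sigma_z$ on one qubit commutes with the $\mathsf Z$ of its
block and anticommutes with $\mathsf X$ and $\mathsf Y$. Applied in the first
block it reverses $\beta$, and in the second it reverses $\alpha$.

\textbf{Local Indistinguishability:} The states (\ref{tau}) satisfy
(\ref{main}). To see this, let $\phi=\bigotimes_i(u_i\ket0+v_i\ket1)$ be a
unit product vector of one block, and put
$$\Lambda_i=\begin{pmatrix}\bar v_iu_i&0\\0&\bar u_iv_i\end{pmatrix},
\qquad H=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
Since $H_{xy}=(-1)^{xy}$,
$$\bra\phi\mathsf X\ket\phi
=\sum_x(-1)^{q(x)}\prod_i(\Lambda_i)_{x_ix_i}
=\tr(\Lambda_1H\Lambda_2H\cdots\Lambda_mH).$$
The operator norms obey $\|\Lambda_i\|\le1/2$ and $\|H\|=\sqrt2$, so this
has modulus at most $2^{1-m/2}$. This is the mechanism behind the
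Rudin--Shapiro polynomials \cite{rudin}. The same bound holds for
$\mathsf Y$, where only the sign of the second entry of $\Lambda_i$ changes.

As $m_j\le(n+4)/3$, every unit product vector of all $n$ qubits has
$$|\bra\phi S_j\ket\phi|\le4\cdot2^{-(n-m_j)/2}\le2^{(8-n)/3}=:\eta .$$
Two different states in (\ref{tau}) differ in the signs of exactly two of
the $S_j$. Hence $|f_a-f_b|\le4\eta$ and $f_a+f_b\ge2-2\eta$. If
$\eta\le1/3$ this gives $\eps\le3\eta$, and otherwise $\eps\le1<3\eta$.
Finally $3\cdot2^{8/3}<20$, which proves (\ref{main}).

\textbf{Maximal Ignorance:} Tracing out any one qubit of
$\tau_{\alpha\beta}$ leaves $I/2^{n-1}$. Indeed
$\mathsf Z=\sigma_z^{\otimes m}$, while $\mathsf X$ and $\mathsf Y$ flip
every bit of their block. All three therefore have zero partial trace on
each qubit, and so do the $S_j$.

\textbf{Activable Bound Entanglement:} This property is forced by
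orthogonality and maximal ignorance. \emph{Let $\rho_1,\dots,\rho_K$, with
$K\ge4$, be orthogonal states of $n\ge3$ qubits such that, for each $i$, the
marginal $\tr_i\rho_a$ does not depend on $a$. Then $K=4$ and $n$ is even.
Moreover, for each $a$ and each pair of parties,}
\begin{equation}
\rho_a=2^{2-n}\sum_y\ket{\Phi_y}\bra{\Phi_y}\otimes\ket y\bra y,
\label{bell}
\end{equation}
\emph{where the $\Phi_y$ are maximally entangled states of the pair and the
$\ket y$ form an orthonormal basis for the other parties.} The bound $K\le4$
is the dense coding bound \cite{gottesman}. The supports turn out to be
$((n,2^{n-2},2))$ codes. Rains \cite{rains} showed that such codes need even
$n$, are unique for $n=4$, and can be nonadditive for $n\ge6$.

For the proof, fix $i$ and let $\omega=\frac I2\otimes\tr_i\rho_a$. This is
the average of the four conjugates of $\rho_a$ by Pauli operators on qubit
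$i$, so $\omega\ge\rho_a/4$. If $\Pi_a$ projects onto the support of
$\rho_a$, then $1\ge\sum_a\tr\Pi_a\omega\ge K/4$. Thus $K=4$ and both
inequalities are equalities. This gives $\Pi_a\omega=\rho_a/4$ and
$\omega=\sum_a\Pi_a\omega=\frac14\sum_a\rho_a$. The average state therefore
acts trivially on every qubit and equals $I/D$. It follows that
$\rho_a=4\Pi_a/D$, and that $\Pi_a-I/4$ contains only Pauli strings with no
identity factor. For odd $n$ we would get
$\sigma_y^{\otimes n}\Pi_a^T\sigma_y^{\otimes n}=I/2-\Pi_a$, which is not
positive. So $n$ is even.

Now write $\Pi=\Pi_a$ as a $4\times4$ block matrix in the magic basis
\cite{hw} of the chosen pair. In this basis all $\sigma_k\otimes\sigma_l$
with $k,l\in\{x,y,z\}$ are real symmetric. Hence the blocks
$\Pi_{\mu\nu}=\Pi_{\nu\mu}$ are Hermitian, and $\sum_\mu\Pi_{\mu\mu}=I$.
Since $\Pi$ has rank $D/4$, we can write $\Pi_{\mu\nu}=V_\mu V_\nu^\dagger$
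with square matrices satisfying
$$\sum_\mu V_\mu^\dagger V_\mu=\sum_\mu V_\mu V_\mu^\dagger=I,\qquad
V_\mu V_\nu^\dagger=V_\nu V_\mu^\dagger .$$
With $\|\cdot\|_2$ the Hilbert--Schmidt norm, these relations give
$$\frac12\sum_{\mu,\nu}\|V_\mu^\dagger V_\nu-V_\nu^\dagger V_\mu\|_2^2
=\sum_{\mu,\nu}\tr\bigl(V_\nu^\dagger V_\mu V_\mu^\dagger V_\nu
-V_\mu^\dagger V_\mu V_\nu^\dagger V_\nu\bigr)=0 .$$
So any two neighbouring indices in
$V_\mu V_\nu^\dagger V_\kappa V_\lambda^\dagger$ may be exchanged, and the
blocks of $\Pi$ commute. In a common eigenbasis,
$\Pi=\sum_yp_y\otimes\ket y\bra y$. Each $p_y$ is a projector of the form
$I/4+\sum r_{kl}\,\sigma_k\otimes\sigma_l$. It has rank one and maximally
mixed marginals, which proves (\ref{bell}).

By (\ref{bell}), each $\tau_{\alpha\beta}$ is separable across every
$2:(n-2)$ cut. LOCC on any number of copies preserves this, and a pure state
that factorizes across all these cuts is a product state. Separated parties
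can therefore distil no pure entanglement. But if any $n-2$ of them meet and
measure $y$, the other two are left with a known maximally entangled state.

The protocol follows from (\ref{tau}). The GHZ vector
$(\ket x\pm\ket{\bar x})/\sqrt2$ has $\mathsf Z=(-1)^{|x|}$ and
$\mathsf X=\pm(-1)^{q(x)}$. The hider draws a uniform string for each block
and a uniform sign for the third block. She chooses the other two signs so
that $(S_1,S_2)$ equals the message $(\alpha,\beta)$, and distributes the
three GHZ states. This takes $O(n)$ Clifford gates and random bits.

\textbf{Security against LOCC and Global Operations:} All parties together
recover both cbits without error. Any $n-1$ of them learn nothing from any
operation on their own qubits. If all $n$ cheat by LOCC, no outcome changes
the odds between two messages by a factor larger than $(1+\eps)/(1-\eps)$,
with $\eps$ as in (\ref{main}). The same then holds for the odds between two
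sets of messages. This rules out the subset discrimination attack of
\cite{cs}.

\textbf{Lower Bounds on the Leakage:} We turn to $\eps(n,K)$. Let $P,Q$ run
over Pauli strings, multiplied without regard to phase. Let $|P|$ be the
number of non-identity factors, and define the sign $\chi_Q(P)$ by
$QPQ=\chi_Q(P)P$. \emph{Suppose that $g=\sum_Qc_Q\chi_Q$ has all $c_Q\ge0$
and that $g(P)\le3^{-|P|}$ for all $P$. Then any $K$ orthogonal states with
leakage $\eps<1$ satisfy}
\begin{equation}
\frac{\eps^2}{1-\eps^2}\ \ge\ Kc_I-g(I). \label{lp}
\end{equation}
This adapts the linear programming method of coding theory \cite{delsarte}.
Similar bounds for undetected errors appear in \cite{abkl}.

To prove it, fix $\phi$. Let $\bar f$, $f_-$ and $f_+$ be the mean, the
minimum and the maximum of the numbers $f_a(\phi)$. If they do not all
vanish, then $f_->0$ and
\begin{equation}
\frac1K\sum_a(f_a-\bar f)^2\le(f_+-\bar f)(\bar f-f_-)
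\le\frac{(f_+-f_-)^2}{4f_+f_-}\,\bar f^2
\le\frac{\eps^2}{1-\eps^2}\,\bar f^2 . \label{var}
\end{equation}
Put $\bar\rho=\frac1K\sum_a\rho_a$ and
$$p=\frac1K\sum_a\tr\rho_a^2,\qquad W_P=\frac1K\sum_a(\tr\rho_aP)^2,\qquad
\overline W_P=(\tr\bar\rho P)^2\le W_P .$$
Orthogonality gives $\sum_P\overline W_P=D\tr\bar\rho^2=Dp/K$. For a
uniformly random product vector, the functions $\bra\phi P\ket\phi$ are
orthogonal with mean square $3^{-|P|}$. Averaging (\ref{var}) therefore
yields
$$\sum_P(W_P-\overline W_P)\,3^{-|P|}
\le\frac{\eps^2}{1-\eps^2}\cdot\frac{Dp}K .$$
On the other hand,
$\sum_PW_P\chi_Q(P)=\frac DK\sum_a\tr(\rho_aQ\rho_aQ)$ is nonnegative, and
equals $Dp$ for $Q=I$. Also $g(P)\le g(I)$. The left side of the last
display is thus at least
$$\sum_P(W_P-\overline W_P)\,g(P)\ge c_IDp-g(I)Dp/K,$$
and (\ref{lp}) follows.

We use three choices of $g$. The constant $g=3^{-n}$ gives the lower bound
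in (\ref{one}). Next take the tangent to the convex function $3^{-w}$,
$$g(P)=3^{-w_0}\bigl(1+(w_0-|P|)\ln3\bigr),\qquad w_0=\frac{3nK}{4(K-1)} .$$
Because
\begin{equation}
\sum_{|Q|=1}\chi_Q(P)=3n-4|P|, \label{adj}
\end{equation}
its coefficients are nonnegative, with
$c_I=3^{-w_0}(1+(w_0-3n/4)\ln3)$. Then (\ref{lp}) reads
\begin{equation}
\frac{\eps^2}{1-\eps^2}\ge(K-1)\,3^{-3nK/(4(K-1))},
\end{equation}
which gives the lower bound in (\ref{low}).

The third choice follows McEliece \emph{et al.} \cite{mrrw}, in the
eigenvector form of \cite{ns}. Let
$(\mathsf Au)(Q)=\sum_{|Q'|=1}u(QQ')$. On the normalized indicators of the
sets $\{|Q|=j\}$, this operator is tridiagonal. Its diagonal entries are
$2j$ and its off-diagonal entries are $\sqrt{3(j+1)(n-j)}$. Restrict this
matrix to $J=\{j:|j-\gamma n|\le\sqrt n\}$, and note that
$2\gamma+2\sqrt{3\gamma(1-\gamma)}=1$. The row sums and the Rayleigh
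quotient of a constant vector show that the top eigenvalue is
$\theta=n+O(\sqrt n)$. The Perron eigenvector, extended by zero, is a unit
vector $u\ge0$ that depends only on $|Q|$ and satisfies
$\mathsf Au\ge\theta u$ pointwise. Set
$$\psi=\sum_Qu(Q)\chi_Q,\qquad g_0(P)=(3n-4|P|-\theta+1)\,\psi(P)^2 .$$
By (\ref{adj}), the coefficients of $g_0$ are the convolution of
$\mathsf Au-\theta u+u\ge u$ with $u$. They are nonnegative, and the one at
$I$ is at least $1$. By Cauchy--Schwarz,
$$g_0(I)\le(3n+1)\sum_{j\in J}\binom nj3^j=2^{R_0n+o(n)} .$$
It remains to show that $g_0(P)\le Cn^22^n3^{-w}$, where $w=|P|$. Then
(\ref{lp}) with $g=g_0/(Cn^22^n)$ gives the lower bound in (\ref{high}).

Suppose $w>n/2$. Then $g_0(P)\le0$ unless $w\le n/2+O(\sqrt n)$. In that
range Parseval's identity gives $\binom nw3^w\psi(P)^2\le4^n$, so
$\psi(P)^2\le C\sqrt n\,2^n3^{-w}$.

Suppose $w\le n/2$. The sum $k_j=\sum_{|Q|=j}\chi_Q(P)$ is the coefficient
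of $\zeta^j$ in
$$(1+3\zeta)^{n-2w}\,\bigl[(1+3\zeta)(1-\zeta)\bigr]^w .$$
The number $z=2/\sqrt3-1$ satisfies
$$(1+3z)^2=3(1-z)^2=2(1+3z^2),\qquad 3z^2/(1+3z^2)=\gamma .$$
On the circle $|\zeta|=z$ the sum $|1+3\zeta|^2+3|1-\zeta|^2$ is constant,
and its two terms are equal at $\zeta=z$. Hence both factors of the
polynomial have their largest modulus at $\zeta=z$. Cauchy's estimate gives
$k_j^2\le z^{-2j}(1+3z)^{2n}3^{-w}$, and so
$$\psi(P)^2\le\sum_{j\in J}\frac{k_j^2}{\binom nj3^j}
\le2^n3^{-w}\sum_{j\in J}\frac1{\binom nj\gamma^j(1-\gamma)^{n-j}}
\le Cn\,2^n3^{-w} .$$
The last step uses that each of these binomial probabilities is at least
$c/\sqrt n$. This completes the lower bounds.

\textbf{Probabilistic Estimates:} The matching constructions use four
standard facts. Gaussian variables are independent, with mean zero and
$\mathbb E|\xi|^2=1$.

(i) There is a set $\mathcal N$ of $e^{O(n\log n)}$ product vectors such
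that, for every operator $M$, the maximum of $|\bra\phi M\ket\phi|$ over all
product vectors is at most twice its maximum over $\mathcal N$
(cf.\ \cite{as}). Indeed, take $O(n)$ points on the Bloch sphere whose
convex hull contains the centred ball of radius $1/\lambda$, where
$\lambda=1+1/(2n)$. Every qubit state is a linear combination of these
states with coefficients of total modulus at most $\lambda$, and
$\lambda^n<2$.

(ii) Bernstein's inequality \cite{versh} says that, for $t\ge1$,
$$\Bigl|\sum_i\lambda_i(|\xi_i|^2-1)\Bigr|
\le C\bigl(\sqrt t\,\|\lambda\|_2+t\max_i|\lambda_i|\bigr)$$
except with probability $e^{-t}$. So if $G$ is a complex Gaussian matrix with
$m$ columns and $M$ is fixed, then except with probability $e^{-t}$,
\begin{equation}
|\tr M(GG^\dagger-mI)|\le C\|M\|_2(\sqrt{mt}+t). \label{bern}
\end{equation}

(iii) For $d_1\times d_2$ matrices $M_x$, let $v$ be the larger of
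$\|\sum M_xM_x^\dagger\|$ and $\|\sum M_x^\dagger M_x\|$. Then
$\|\sum\xi_xM_x\|^2\le tv$ except with probability $(d_1+d_2)e^{-t/2}$
\cite{tropp}.

(iv) Let $Y_i$ be independent $N\times N$ matrices with $0\le Y_i\le LI$ and
$\mathbb E\sum Y_i\ge\mu I$. Then $\sum Y_i\ge\mu I/2$ except with
probability $Ne^{-\mu/(8L)}$ \cite{tropp}.

\textbf{Hiding at High Rate:} The upper bound in (\ref{high}) holds for all
$K\le D$. Let $r=\lfloor D/K\rfloor$. Apply one Haar random unitary to $K$
orthogonal subspaces of dimension $r$, and let $\rho_a$ be the normalized
projectors. For fixed $a$ and $\phi$, the variable $f_a(\phi)$ has the law of
the ratio of $\frac1r\sum_{i\le r}|\xi_i|^2$ to
$\frac1D\sum_{i\le D}|\xi_i|^2$. We may assume that $r$ exceeds a large
multiple of $n\log n$, since the claim is trivial otherwise. Use (ii) with
$t=Cn\log n$, a union bound over $a$ and $\mathcal N$, and (i). With positive
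probability, $|f_a(\phi)-1|\le C\sqrt{n\log n/r}$ for all $a$ and $\phi$. A
uniform bound on $|f_a-1|$ is also a bound on the leakage.

\textbf{Hiding One cbit:} We have
$\eps(n,2)\le Cn\sqrt{\log n}\,3^{-n/2}$, which completes (\ref{one}). Let
$T=3^{-n/2}\sum_{|P|=n}\xi_PP$ with real Gaussians $\xi_P$. Its law is
invariant under local unitaries, so for a fixed product vector we may take
$\phi=\ket{0\cdots0}$. Then $\bra\phi T\ket\phi$ is Gaussian with variance
$3^{-n}$. The real and imaginary parts of the coordinates of $T\ket\phi$ are
independent Gaussians, whose variances sum to $1$ and are at most $(2/3)^n$
each. Apply (i) to $T$ and to $T^2-I$, together with (ii) and (iii). With
probability tending to one, for all product vectors $\phi$,
$$|\bra\phi T\ket\phi|\le C\sqrt{n\log n}\,3^{-n/2},\qquad
\bra\phi T^2\ket\phi\ge\tfrac12,\qquad\|T\|\le2\sqrt n .$$
The positive and negative parts of $T$ are orthogonal and have equal trace.
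After normalization they have leakage
$\max_\phi|\bra\phi T\ket\phi|/\bra\phi\,|T|\,\ket\phi$. The claim follows
from $|T|\ge T^2/\|T\|$.

\textbf{Hiding beyond Random Subspaces:} For more messages we return to
orthogonal random subspaces, but adjust the state inside each of them so that
its Pauli coefficients of low weight vanish. Fix $w$ and put
$$N=\sum_{j\le w}\binom nj3^j,\qquad\nu^2=2^{-n}\sum_{j>w}\binom nj .$$
\emph{Suppose that $n$ is large, $r\le D\le N$ and $r^2\ge n^{12}N$. Except
with probability $e^{-n^2/2}$, a Haar random subspace of dimension $r$
supports a state $\rho$ such that $\tr\rho P=0$ for $1\le|P|\le w$ and}
\begin{equation}
\bigl|D\bra\phi\rho\ket\phi-1\bigr|\le Cn\nu/\sqrt r
\quad\text{for all unit product vectors }\phi. \label{exp}
\end{equation}

We build the subspace from $n$ independent pieces. Each piece cancels a
share of the low weight part of the \emph{other} pieces. Its correction is
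then a linear function of Wishart matrices independent of it, so that
(\ref{bern}) applies.

Let $\mathcal V$ be the complex span of the Pauli strings of weight at most
$w$. It has dimension $N$. Let $\mathcal P$ be the orthogonal projection onto
$\mathcal V$, and let $s=\lfloor r/(2n)\rfloor$, so that $s^2\ge n^9N$. Take
independent $D\times s$ complex Gaussian matrices $A_j,B_j$ for
$j=1,\dots,n$, and put $G_j=(A_j\ B_j)$. Their columns, with $r-2ns$ further
Gaussian vectors, span a Haar random subspace of dimension $r$.

The first step is to show that each pair $(A,B)=(A_j,B_j)$ satisfies
\begin{equation}
\|A^\dagger XB\|_2\ge\frac s4\,\|X\|_2\quad\text{for all }X\in\mathcal V,
\label{inj}
\end{equation}
except with probability $e^{-n^2}$. For a Gaussian vector $\xi$, the map
$X\mapsto X\xi$ on $\mathcal V$ is $\sum_x\xi_xM_x$, where $M_x$ has the
columns $P\ket x/\sqrt D$ with $|P|\le w$. Here
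$\sum M_xM_x^\dagger=(N/D)I$ and $\sum M_x^\dagger M_x=I$. Call $\xi$
\emph{regular} if
$$\|X\xi\|^2\le n^3(N/D)\|X\|_2^2\quad\text{for all }X\in\mathcal V .$$
By (iii) this fails with probability at most $e^{-cn^3}$. Cauchy--Schwarz
then gives $\mathbb E[\xi\xi^\dagger1_{\rm regular}]\ge I/2$.

The quadratic form $\|A^\dagger X\|_2^2$ is the sum of
$\|X^\dagger\xi\|^2$ over the columns $\xi$ of $A$, and $\mathcal V$ is
closed under adjoints. Replace the terms of irregular columns by zero and
use (iv) with $L=n^3N/D$ and $\mu=s/2$. This gives
$\|A^\dagger X\|_2^2\ge\frac s4\|X\|_2^2$ on $\mathcal V$. By (iii) we also
have $\|A\|^2\le n^3D$. Fix such an $A$. The form $\|A^\dagger XB\|_2^2$ is
the sum of $\|A^\dagger X\xi\|^2$ over the columns of $B$. The same argument,
now with $L=n^6N$ and $\mu=s^2/8$, gives (\ref{inj}). In both applications
$\mu/L\ge n^3/8$, so the failure probability is as claimed.

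The second step defines the state. The adjoint of the map
$X\mapsto A_j^\dagger XB_j$ on $\mathcal V$ is
$Z\mapsto\mathcal P(A_jZB_j^\dagger)$. By (\ref{inj}) this adjoint has a
right inverse of norm at most $4/s$. So there is a linear map $\mathcal L_j$,
depending only on $G_j$, such that for all $D\times D$ matrices $X$,
$$\mathcal P\bigl(A_j\mathcal L_j(X)B_j^\dagger\bigr)=\mathcal PX,\qquad
\|\mathcal L_j(X)\|_2\le\frac4s\|X\|_2 .$$
(Put $\mathcal L_j=0$ if (\ref{inj}) fails.) Define
$$E_j=G_jG_j^\dagger-2sI,\qquad E=\sum_jE_j,\qquad
Z_j=\frac{\mathcal L_j(E-E_j)}{2(n-1)},$$
$$\Omega=\sum_jG_j\begin{pmatrix}I&-Z_j\\-Z_j^\dagger&I\end{pmatrix}
G_j^\dagger .$$
This Hermitian operator is supported in our subspace. When (\ref{inj}) holds
for every $j$,
$$\mathcal P\Omega=2nsI+\mathcal PE-\frac1{n-1}\sum_j\mathcal P(E-E_j)
=2nsI .$$
Hence $\rho=\Omega/(2nsD)$ has trace one, and the required Pauli
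coefficients vanish.

The third step is positivity, for which $\|Z_j\|\le1$ suffices. Condition on
$G_j$ alone. For unit vectors $u,v\in\mathbb C^s$ we have
$u^\dagger Z_jv=\tr M(E-E_j)$, where $M$ is now fixed and
$\|M\|_2\le2/(s(n-1))$. Apply (\ref{bern}) with $m=2s(n-1)$ and $t=10s$ to
all pairs from a $\frac14$-net of the unit sphere. There are at most $9^{4s}$
pairs, and $\|Z_j\|$ is at most twice the maximum over them. Thus
$\|Z_j\|\le C/\sqrt n\le1$, except with probability $e^{-s}$.

The last step is (\ref{exp}). Fix $\phi\in\mathcal N$ and let
$F=(\mathrm{id}-\mathcal P)\ket\phi\bra\phi$. The numbers
$\bra\phi P\ket\phi^2$ sum to $1$ over the strings with any given support,
so $\|F\|_2=\nu$. Also $\tr F=0$, and therefore
$$2ns\bigl(D\bra\phi\rho\ket\phi-1\bigr)=\tr F\Omega
=\tr FE-2\,\mathrm{Re}\sum_j\tr(B_j^\dagger FA_jZ_j).$$
We use (\ref{bern}) repeatedly with $t=n^2$, which is much smaller than $s$.
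It gives $|\tr FE|\le C\nu n^{3/2}\sqrt s$. Applied to $A_j$ with $M=F^2$,
it gives $\|FA_j\|_2^2\le2s\nu^2$. Applied next to $B_j$ with
$M=FA_jA_j^\dagger F$, it gives $\|B_j^\dagger FA_j\|_2\le2s\nu$. In these
two cases we used $\|M\|_2\le\tr M$ for $M\ge0$.

Conditionally on such a $G_j$, the $j$th trace in the sum equals
$\tr M(E-E_j)$ for a fixed $M$ with $\|M\|_2\le4\nu/(n-1)$. By (\ref{bern})
its modulus is at most $C\nu\sqrt{ns}$. Altogether
$$|D\bra\phi\rho\ket\phi-1|\le C\nu\sqrt{n/s},$$
outside further events of total probability $(3n+1)e^{-n^2}$. A union bound
over $\mathcal N$ and fact (i) give (\ref{exp}). All failure probabilities
together are below $e^{-n^2/2}$.

Now take $K$ orthogonal random subspaces of dimension $r=\lfloor D/K\rfloor$
as before. Each is Haar distributed and $Ke^{-n^2/2}<1$. For some choice,
therefore, all of them support such states, and these states are exactly
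orthogonal. Let $\frac1n\log K\to R$ and $w=\lfloor\delta n\rfloor$ with
$\frac12<\delta<\frac34$. The entropy bounds
$N\le2^{n(h(\delta)+\delta\log3)}$ and $\nu^2\le2^{-n(1-h(\delta))}$ show
that
\begin{equation}
\eps(n,K)\le2^{-n(2-R-h(\delta))/2+o(n)}
\quad\text{if}\quad h(\delta)+\delta\log3<2-2R. \label{curve}
\end{equation}
For $R=0$ we may let $\delta\to\frac34$. Since
$2-h(\frac34)=\frac34\log3$, this completes (\ref{low}). The bound
(\ref{curve}) is exponentially smaller than $\sqrt{K/2^n}$ at every rate
$R<\frac12-\frac14\log3\approx0.104$. In addition, any $w$ parties hold a
maximally mixed state.

\textbf{Limitations:} Our upper bounds apply to the ordinary LOCC bias as
well, but the lower bounds are proved only for the postselected quantity
(\ref{leak}). The exact exponent for rates between $0$ and $R_0$ remains
open. The states attaining (\ref{one})--(\ref{high}) come from probabilistic
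arguments, and we do not claim that they are bound entangled.

The states (\ref{tau}) give up the permutation symmetry of (\ref{smolin}),
and the exponent $\frac13$ in (\ref{main}) is not claimed to be optimal. By
(\ref{one}) it cannot be raised above $\frac12\log3$. We also do not treat
attacks in which a quantum coalition exchanges classical messages with the
remaining parties. Some such restriction is unavoidable with qubit shares:
across a $1:(n-1)$ cut, LOCC distinguishes any two orthogonal states with
probability at least $\frac34$ \cite{li}.

To summarize, activable bound entangled states with one qubit per party can
hide two cbits with exponentially small leakage, while any $n-1$ parties
remain completely ignorant. Two cbits is the most that this ignorance allows,
and at that value it forces activable bound entanglement. The scheme needs
$O(\log(1/\eps))$ parties, which is optimal up to a constant factor. Without
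the ignorance requirement, (\ref{high}) shows that the largest number of
cbits that $n$ qubits can hide with leakage $\eps\ge2^{-0.26n}$ is
$n-2\log(1/\eps)+O(\log n)$. For a growing but sublinear number of cbits, the
least possible leakage is $3^{-3n/8+o(n)}$.

\end{document}
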